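# A short proof of existence and uniqueness of gradient Gibbs measures with disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cotar–Külske theorem: a disordered gradient model with uniformly convex potentials has exactly one shift-covariant gradient Gibbs measure with a given tilt, finite second moments and ergodic annealed law. The proof uses no dynamics. A quantile coupling and a truncation show that the mean current is strictly monotone in the tilt, and this one inequality yields both uniqueness and ergodicity. The argument applies to strictly convex $C^1$ potentials under first-moment conditions. For random fields it removes the symmetry and Poincaré-inequality assumptions.

## 1. Introduction

### Setting

An edge $b=(x,i)$ of $\mathbb Z^d$ goes from $x$ to $x+e_i$. We write $\nabla\phi(b)=\phi(x+e_i)-\phi(x)$, and $u_b=u_i$ for $u\in\mathbb R^d$. Let $\mathcal X$ be the space of gradient fields $\eta=\nabla\phi$, with the product topology and the shifts $(\tau_x\eta)_b=\eta_{b+x}$. Heights are normalised by $\phi(0)=0$.

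The disorder is a probability space $(\Omega,\mathbb P)$ with a measure-preserving action $\tau$ of $\mathbb Z^d$. Each edge carries a random potential $V_b=V_b^\omega:\mathbb R\to\mathbb R$, with $V_b^{\tau_x\omega}=V_{b+x}^\omega$. We assume throughout that

> each $V_b^\omega$ is $C^1$, strictly convex and superlinear, meaning $V_b^\omega(s)/|s|\to\infty$ as $|s|\to\infty$.

For finite $\Lambda\subset\mathbb Z^d$, let $E_\Lambda$ be the set of edges with an endpoint in $\Lambda$, and put
$$H_\Lambda(\phi)=\sum_{b\in E_\Lambda}V_b(\nabla\phi(b)).$$
The kernel $\gamma_\Lambda$ on $\Omega\times\mathcal X$ keeps $\omega$ and the heights outside $\Lambda$, resamples the heights in $\Lambda$ with density proportional to $e^{-H_\Lambda}$, and returns the new gradient.

A **state** is a probability measure $\nu$ on $\Omega\times\mathcal X$ that has first marginal $\mathbb P$ and is invariant under all $\tau_x$ and all $\gamma_\Lambda$. Writing $\nu=\mathbb P(d\omega)\,\mu[\omega](d\eta)$ identifies states with the shift-covariant gradient Gibbs measures of [CK15], up to $\mathbb P$-null sets. The second marginal of $\nu$ is the **annealed law**.

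Put $j_b=V_b'(\eta_b)$. Call a state **regular** if its annealed law is ergodic and all $\eta_b$ and $j_b$ are integrable. Its **tilt** $u$ and **mean current** $J$ are
$$u_i=\nu(\eta_{(0,i)}),\qquad J_i=\nu(j_{(0,i)}).$$

### Results

Let $V^*(t)=\sup_s\,(ts-V(s))$.

**Theorem 1.** *Let $d\ge1$ and $u\in\mathbb R^d$.*

*(a) There is at most one regular state with tilt $u$.*

*(b) Suppose that $\mathbb P$ is ergodic and that $\mathbb E|V_b(s)|+\mathbb E|V_b^*(s)|<\infty$ for all $b$ and $s$. Then such a state exists, and $\eta_bj_b$ is integrable under it.*

Cotar and Külske study two models. Fix $0<C_1\le C_2<\infty$.

* **Model A.** Here $d\ge3$, and the Hamiltonian is $\sum_{b\in E_\Lambda}V(\nabla\phi(b))+\sum_{x\in\Lambda}\xi(x)\phi(x)$. The potential $V\in C^2$ is even with $C_1\le V''\le C_2$. The $\xi(x)$ are i.i.d. with mean zero and finite variance.
* **Model B.** Here $d\ge1$, and the $V_b^\omega\in C^2$ are stationary and even, with $C_1\le (V_b^\omega)''\le C_2$.

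**Theorem 2.** *In either model and for every $u\in\mathbb R^d$, there is, up to $\mathbb P$-null sets, at most one shift-covariant gradient Gibbs measure whose annealed law is ergodic, has tilt $u$ and has finite second moments. Such a measure exists in Model A, and in Model B when the disorder is ergodic.*

This is the main theorem of [CK15] (Theorem 1.10 there), with weaker hypotheses for Model A. For Model B, the statement in [CK15] omits ergodicity of the disorder, and its wording can be read as allowing degenerate ellipticity constants. Section 6 shows that the existence claim fails under either relaxation, and records what remains true. The covariance estimates of [CK15, Theorem 1.12] are a separate result and are not treated here.

### Previous work

Without disorder, Theorem 2 is due to Funaki and Spohn [FS], who couple infinite-dimensional Langevin dynamics. Sheffield [Sh] treats general periodic convex potentials by a variational principle and cluster swapping. Van Enter and Külske [EK] proved non-existence for Model A in $d=2$. Cotar and Külske [CK12] constructed covariant measures for both models, without proving ergodicity.

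The only proof of the disordered theorem that I know is that of [CK15]. It starts from the construction in [CK12]. It controls the tilt using the Brascamp–Lieb inequality, the Helffer–Sjöstrand representation, Nash and Caccioppoli estimates, and variance inequalities for the disorder. The cases $d=3$, $d=4$ and $d\ge5$ of Model A are treated separately. It then applies the Funaki–Spohn dynamical coupling and Komlós' theorem. In Model A it requires $\xi(0)$ to be symmetric and, when $d=3$, to satisfy a Poincaré inequality.

Later work on Model A also uses the dynamical coupling. This includes the fluctuation bounds of [DHP] and the convergence of finite-volume measures for $d\ge4$ and symmetric fields in [D2]. Buchholz, Cotar and Schweiger [BCS] use the uniqueness theorem of [CK15] as an input, and suggest that its convexity assumptions might be relaxed.

### What is new

1. **The proof uses none of the tools just listed.** Its external inputs are the ergodic theorem, ergodic decomposition, Prokhorov's theorem and, for Model A, finiteness of the lattice Green function in $d\ge3$. One argument covers both models and all dimensions.
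2. **Model A needs neither symmetry nor a Poincaré inequality.**
3. **Theorem 1 needs no evenness and no bounds on second derivatives.**

The ingredients have classical sources. The coupling is that of Knothe [Kn] and Rosenblatt [Ro], and inequality (2) is a coordinatewise form of McCann's displacement convexity [Mc]. Displacement convexity was applied to gradient models in [D1] and to other infinite-volume uniqueness problems in [EHL, HL]. Testing a monotone equation with a truncated difference is a device from nonlinear PDE [BM]. The last step of Section 4 is in the spirit of Minty's monotonicity method [Mi]. Without disorder, the identity in Lemma 6 goes back to [FS].

## 2. Two lemmas

### The coupling

**Lemma 3.** *Let $e^{-H}$ and $e^{-\bar H}$ be probability densities on $\mathbb R^n$, with $H$ and $\bar H$ convex, $C^1$ and superlinear. There is a coupling $(X,\bar X)$ of them such that, for every $k$,*
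$$E\big[f(X_k)\,\partial_kH(X)\big]=E f'(X_k)\tag{1}$$
*for all Lipschitz $f$, and*
$$E\big[f(X_k-\bar X_k)\,\big(\partial_kH(X)-\partial_k\bar H(\bar X)\big)\big]\le0\tag{2}$$
*for all bounded nondecreasing Lipschitz $f$.*

*Proof.* We first check integrability. The density $p=e^{-H}$ satisfies $p(x)\le Ce^{-|x|}$, and $\sqrt p$ is unimodal on every line. Since $\partial_kp=2\sqrt p\,\partial_k\sqrt p$,
$$\int(1+|x_k|)\,|\partial_kp|\,dx_k\le C'\int|\partial_k\sqrt p\,|\,dx_k=2C'\max_{x_k}\sqrt p .$$
The right side decays exponentially in the other coordinates. This justifies the uses of Fubini's theorem below, and (1) follows by integration by parts.

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Recursively, let $X_k$ be the $U_k$-quantile of the conditional law under $p$ of the $k$-th coordinate, given that the earlier coordinates are $X_1,\dots,X_{k-1}$. Define $\bar X$ in the same way from the same $U_k$.

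Condition on $U_1,\dots,U_{k-1}$, and let $\rho$ be the conditional density of $X_k$. It is positive and absolutely continuous, vanishes at $\pm\infty$, and has $\rho'\in L^1$. Integrating out the later coordinates gives
$$E[\partial_kH(X)\mid U_1,\dots,U_k]=-\rho'(X_k)/\rho(X_k).$$
Let $q$ be the quantile function of $\rho$, so that $X_k=q(U_k)$, and put $a=\rho\circ q$. Then
$$q'=1/a,\qquad a'=(\rho'/\rho)\circ q,\qquad a(0+)=a(1-)=0 .$$
Define $\bar q$ and $\bar a$ likewise. By uniform approximation we may assume that $f$ is smooth. The conditional expectation of the integrand in (2) is then
$$-\int_0^1f(q-\bar q)\,(a-\bar a)'\,dt=\int_0^1f'(q-\bar q)\Big(\frac1a-\frac1{\bar a}\Big)(a-\bar a)\,dt\le0.\qquad\square$$

We apply the lemma to $H_\Lambda$, normalised by an additive constant, as a function of the heights in $\Lambda$. The coupling is explicit, so it is measurable in $\omega$ and the boundary heights. By the chain rule, for every $\psi$ vanishing outside $\Lambda$,
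$$\sum_{x\in\Lambda}\psi(x)\,\partial_xH_\Lambda(\phi)=\sum_{b\in E_\Lambda}\nabla\psi(b)\,j_b.\tag{3}$$

### The truncation

From now on $\Lambda=\{1,\dots,L\}^d$ and $L\to\infty$. Since $0\notin\Lambda$, resampling in $\Lambda$ preserves $\phi(0)=0$. The set $E_\Lambda$ has exactly $N=(L+1)L^{d-1}$ edges in each direction.

Every regular state with tilt $u$ satisfies
$$\max_{x\in\Lambda}\ \nu\,|\phi(x)-u\cdot x|=o(L).\tag{4}$$
Indeed, $\phi(ne_i)/n$ converges in $L^1$ by the one-dimensional ergodic theorem. Shifting $\eta$ by $e_l$ changes $\phi(ne_i)$ by $\eta_{(ne_i,l)}-\eta_{(0,l)}$, which is bounded in $L^1$. So the limit is invariant under all shifts, and therefore equals $u_i$. To obtain (4), join $0$ to $x$ by $d$ axis-parallel segments and use stationarity.

Let $r(x)$ be the graph distance from $x$ to $\mathbb Z^d\setminus\Lambda$. For $g:\mathbb Z^d\to\mathbb R$ define
$$\hat g(x)=\max\{-r(x),\min\{g(x),r(x)\}\}.$$
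This function vanishes outside $\Lambda$. Call a site **good** if $|g(x)|<r(x)$, and call an edge of $E_\Lambda$ good if both its endpoints are good. The other sites, and the other edges of $E_\Lambda$, are **bad**.

**Lemma 4.** *On good edges $\nabla\hat g=\nabla g$. On every edge,*
$$\nabla\hat g(b)=\lambda_b\nabla g(b)+\varepsilon_b\qquad\text{with }0\le\lambda_b\le1,\ |\varepsilon_b|\le1.\tag{5}$$
*Suppose that $g=g_L$ is random and $\max_{x\in\Lambda}E|g(x)|=o(L)$. Then the expected number of bad sites in $\Lambda$ is $o(L^d)$. Moreover, for any variables $Z_b$ that are uniformly integrable over $b$ and $L$,*
$$E\sum_{b\text{ bad}}|Z_b|=o(L^d).\tag{6}$$

*Proof.* The first claim is immediate. The truncation is nondecreasing and $1$-Lipschitz in the value of $g$, and $1$-Lipschitz in the value of $r$. Changing these two values one at a time along $b$ gives (5).

For $\delta>0$, all but $2d\delta L^d$ sites of $\Lambda$ have $r>\delta L$. By Markov's inequality, each such site is bad with probability $o(1)$, uniformly. So the expected numbers of bad sites in $\Lambda$ and of bad edges are $o(L^d)$. Finally,
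$$E\sum_{b\text{ bad}}|Z_b|\le K\,E\#\{\text{bad edges}\}+\sum_{b\in E_\Lambda}E\big[|Z_b|;\,|Z_b|>K\big].$$
Divide by $L^d$, let $L\to\infty$, and then let $K\to\infty$. $\square$

## 3. Strict monotonicity and uniqueness

Theorem 1(a) follows at once from the next statement.

**Proposition 5.** *Let $\nu\ne\bar\nu$ be regular states, with tilts $u,\bar u$ and mean currents $J,\bar J$. Then*
$$(u-\bar u)\cdot(J-\bar J)>0.$$

*Proof.* Put $v=u-\bar u$ and suppose that $v\cdot(J-\bar J)\le0$. We show that $\nu=\bar\nu$.

Sample $\omega$. Given $\omega$, sample $\eta$ and $\bar\eta$ independently from the two states. Then resample both height functions in $\Lambda$ using the coupling of Lemma 3. By invariance under $\gamma_\Lambda$, the pairs $(\omega,\eta)$ and $(\omega,\bar\eta)$ still have laws $\nu$ and $\bar\nu$.

Let $g(x)=\phi(x)-\bar\phi(x)-v\cdot x$. By (4), Lemma 4 applies to $g$. For each $x$, the value $\hat g(x)$ is a bounded nondecreasing Lipschitz function of $\phi(x)-\bar\phi(x)$. Summing (2) over $x\in\Lambda$ and using (3) gives
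$$E\sum_{b\in E_\Lambda}\nabla\hat g(b)\,(j_b-\bar j_b)\le0 .$$
Also $E\sum_{b\in E_\Lambda}v_b(j_b-\bar j_b)=N\,v\cdot(J-\bar J)\le0$. Adding the two inequalities,
$$E\sum_{b\in E_\Lambda}\big(\nabla\hat g(b)+v_b\big)(j_b-\bar j_b)\le0.\tag{7}$$

Put $D_b=(\eta_b-\bar\eta_b)(j_b-\bar j_b)$, which is nonnegative by convexity. On a good edge the summand in (7) is $D_b$. On a bad edge, by (5), it equals
$$\lambda_bD_b+\big((1-\lambda_b)v_b+\varepsilon_b\big)(j_b-\bar j_b)\ \ge\ -(1+|v|)\big(|j_b|+|\bar j_b|\big).$$
The currents are stationary and integrable, so (6) and (7) give $E\sum_{b\text{ good}}D_b=o(L^d)$. The expected number of bad edges is also $o(L^d)$. Hence
$$E\sum_{b\in E_\Lambda}\min\{D_b,1\}=o(L^d).\tag{8}$$

Now shift $(\omega,\eta,\bar\eta)$ by an independent uniform point of $\Lambda$. For each $L$ this is again a coupling of $\nu$ and $\bar\nu$ with a common $\omega$. By (8), under these couplings $D_b\to0$ in probability for each fixed edge $b$.

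On the event $|\eta_b-\bar\eta_b|\ge\delta>0$ we have
$$D_b\ge\delta\min_\pm\big|V_b'(\eta_b\pm\delta)-V_b'(\eta_b)\big|.$$
The right side is positive by strict convexity, and its law does not depend on $L$. So $\eta_b-\bar\eta_b\to0$ in probability. It follows that $\nu$ and $\bar\nu$ give the same integral to $1_A(\omega)F(\eta)$, for every event $A$ and every bounded Lipschitz function $F$ of finitely many edges. Thus $\nu=\bar\nu$. $\square$

## 4. Existence

We construct a state with tilt $u$, and then use Proposition 5 to show that all its ergodic components coincide. The link is the following identity.

**Lemma 6.** *Let $\nu$ be a regular state with tilt $u$ and mean current $J$, and suppose that each $\eta_bj_b$ is integrable. Then*
$$\sum_{i=1}^d\nu\big(\eta_{(0,i)}\,j_{(0,i)}\big)=1+u\cdot J.$$

*Proof.* Take $g(x)=\phi(x)-u\cdot x$. By (1), (3), (4) and Lemma 4,
$$E\sum_{b\in E_\Lambda}\nabla\hat g(b)\,j_b=E\#\{\text{good sites}\}=L^d+o(L^d).$$
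By (5) and (6), with $Z_b=(|\eta_b-u_b|+1)|j_b|$, replacing $\nabla\hat g(b)$ by $\eta_b-u_b$ changes the left side by $o(L^d)$. Divide by $N$ and let $L\to\infty$. $\square$

### Proof of Theorem 1(b)

We may take $\omega$ to be the family $(V_b)_b$ itself, since a state on this space pulls back to the original one. The strictly convex superlinear functions form a $G_\delta$ subset of $C^1(\mathbb R)$, with locally uniform convergence of $V$ and $V'$. So $\Omega$ is now Polish, and $j_b$ is continuous in $(\omega,\eta)$.

By convexity, a convergent sequence of such potentials has a common lower bound $|s|-C$. Dominated convergence then shows that each kernel $\gamma_\Delta$ preserves bounded continuous functions.

**Step 1: finite volume.** Put
$$W_b=(\eta_b-u_b)j_b,\qquad W=\sum_iW_{(0,i)},\qquad S=\sum_i\big(|\eta_{(0,i)}|+|j_{(0,i)}|\big).$$
For all real $s$ and $t$,
$$\eta_bj_b=V_b(\eta_b)+V_b^*(j_b)\ge t\eta_b-V_b^*(t)+sj_b-V_b(s).$$
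Given $K\ge0$, choose $t=\pm K$ and $s=u_b\pm K$ according to the signs of $\eta_b$ and $j_b$. This gives
$$W_b\ge K\big(|\eta_b|+|j_b|\big)-M_{b,K},\qquad M_{b,K}=\sum_\pm\big(|V_b^*(\pm K)|+|V_b(u_b\pm K)|\big).\tag{9}$$
Each $M_{b,K}$ is an integrable function of $\omega$ alone. Write $M_K=\sum_iM_{(0,i),K}$.

Sample $\omega$, and obtain $\eta$ by applying $\gamma_\Lambda$ to the plane $y\mapsto u\cdot y$. Let $\nu_L$ be the law of $\tau_x(\omega,\eta)$, where $x$ is independent and uniform in $Q=\{0,\dots,L\}^d$.

The function $\psi(y)=\phi(y)-u\cdot y$ vanishes outside $\Lambda$. So its gradients in each direction sum to zero, and by (1) and (3),
$$E\Big[\sum_{b\in E_\Lambda}W_b\,\Big|\,\omega\Big]=L^d.$$
Together with (9), this shows that $W_b$, $\eta_b$ and $j_b$ are integrable. The edges $(x,i)$ with $x\in Q$ include all of $E_\Lambda$, and $\eta_b=u_b$ on the others. Therefore
$$\nu_L(\eta_{(0,i)})=u_i,\qquad \nu_L(W)=L^d/|Q|\le1.\tag{10}$$

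**Step 2: a limiting state.** By (9), $W+M_0\ge0$ and $KS\le W+M_K$. So for every event $A$ and every $K>0$,
$$\nu_L(S1_A)\le K^{-1}\big(1+\mathbb EM_0+\nu_L(M_K1_A)\big).$$
The law of $M_K$ does not depend on $L$. Hence $S$ is uniformly integrable under the measures $\nu_L$.

For fixed $y$ and finite $\Delta$, applying $\tau_y$ or $\gamma_\Delta$ changes $\nu_L$ by $O(1/L)$ in total variation. This is because $x+y\in Q$ and $x+\Delta\subset\Lambda$ for all but a fraction $O(1/L)$ of the points $x\in Q$.

It follows that $(\nu_L)$ is tight and that any subsequential limit $\nu$ is a state. By (10), uniform integrability and Fatou's lemma (recall that $W\ge-M_0$),
$$\nu(S)<\infty,\qquad\nu(\eta_{(0,i)})=u_i,\qquad\nu(W)\le1.\tag{11}$$
By (9), each $W_b$, and hence each $\eta_bj_b$, is $\nu$-integrable.

**Step 3: the limit is ergodic.** We use ergodic decomposition in its usual form. If $z=(\omega,\eta)$ has law $\nu$, then the averages of $\delta_{\tau_xz}$ over growing cubes converge weakly, almost surely, to an ergodic measure $\kappa$. The conditional law of $z$ given $\kappa$ is $\kappa$.

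Since $\mathbb P$ is ergodic, $\kappa$ has first marginal $\mathbb P$. Applying $\gamma_\Delta$ to $z$ preserves its law. It also leaves $\kappa$ unchanged, because only finitely many $\eta_b$ change. So it preserves the conditional law of $z$ given $\kappa$, that is, $\kappa\gamma_\Delta=\kappa$.

Thus $\kappa$ is almost surely a regular state under which $\eta_bj_b$ is integrable. Let $u_\kappa$ and $J_\kappa$ be its tilt and mean current. By (11), both are integrable and $Eu_\kappa=u$. Lemma 6 gives
$$\kappa(W)=1+(u_\kappa-u)\cdot J_\kappa .$$
Let $\bar\kappa$ be an independent copy of $\kappa$. Then
$$E\big[(u_\kappa-u_{\bar\kappa})\cdot(J_\kappa-J_{\bar\kappa})\big]=2\,E\big[(u_\kappa-u)\cdot J_\kappa\big]=2\big(\nu(W)-1\big)\le0.$$
By Proposition 5, $\kappa=\bar\kappa$ almost surely. So $\kappa$ is deterministic and equals $\nu$. Hence $\nu$ is a regular state with tilt $u$. $\square$

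## 5. Proof of Theorem 2

We first absorb the random field of Model A into the potentials. For $d\ge3$, the Green function $G$ of the graph Laplacian satisfies $\sum_b\nabla G(b)\nabla\psi(b)=\psi(0)$ for finitely supported $\psi$. By Parseval's identity,
$$\sum_b\nabla G(b)^2=\int_{[-\pi,\pi]^d}\frac{1}{\sum_i(2-2\cos k_i)}\,\frac{dk}{(2\pi)^d}<\infty.$$
Since the $\xi(y)$ are i.i.d. and centred, the series
$$h_b=\sum_y\xi(y)\,\nabla G(b-y)$$
converges in $L^2(\mathbb P)$ and defines a shift-covariant field. Almost surely,
$$\sum_bh_b\nabla\psi(b)=\sum_y\xi(y)\psi(y)\qquad\text{for all finitely supported }\psi.$$
Take $\psi=\phi1_\Lambda$. This shows that the Hamiltonian with potentials
$$V_b(s)=V(s)+h_bs$$
differs from that of Model A by a term that does not depend on the heights in $\Lambda$. The two Hamiltonians therefore have the same Gibbs measures. The disorder is i.i.d., hence ergodic.

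In Model B, set $h_b=0$. In both models, subtract a constant so that $V_b(0)=0$. We then have $V_b'(0)=h_b\in L^2(\mathbb P)$ and $C_1\le V_b''\le C_2$. Consequently
$$|V_b(s)|\le|h_bs|+\frac{C_2}2s^2,\qquad 0\le V_b^*(s)\le\frac{(s-h_b)^2}{2C_1},$$
$$|j_b|\le|h_b|+C_2|\eta_b|,\qquad \eta_bj_b\ge\frac{C_1}2\eta_b^2-\frac{h_b^2}{2C_1}.$$

The third inequality shows that every measure as in Theorem 2 is a regular state, so Theorem 1(a) gives uniqueness. The first two verify the moment hypothesis of Theorem 1(b), which gives existence. The fourth shows that the resulting state has finite second moments. $\square$

## 6. The hypotheses in Model B

This section is not needed for the proofs above. Note that Proposition 5 uses ergodicity only through (4). It therefore applies to all states with integrable $\eta_b$ and $j_b$ that satisfy (4).

**Non-ergodic disorder.** Stationarity suffices for uniqueness, but not for the existence of an ergodic annealed law. Take $d=1$ and $V_b(s)=as^2/2$, where a single fair coin chooses $a\in\{1,2\}$ for all edges. Given $a$, let the $\eta_b$ be i.i.d. $\mathcal N(u,1/a)$. This state satisfies (4), so any measure as in Theorem 2 must equal it. But its annealed law is not ergodic.

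What remains true for every stationary disorder in Model B is that *there is exactly one state with finite second moments satisfying* (4). Uniqueness was just noted. For existence, decompose the law of the potentials into ergodic components. For each component the whole sequence $\nu_L$ converges, by uniqueness, so the limit depends measurably on the component. By (11), its second moments are bounded in terms of $d,C_1,C_2,u$. The mixture of these limits is a state, and it satisfies (4) by dominated convergence.

**Random ellipticity constants.** In [CK15] the bounds are written as $C^\omega_{1,b}\le (V_b^\omega)''\le C^\omega_{2,b}$ "uniformly in the bonds", with $\inf_b\mathbb EC_{1,b}>0$ and $\sup_b\mathbb EC_{2,b}<\infty$. The abstract, Remark 1.1 and the proofs of that paper treat this as uniform ellipticity, as we have done. There are two other possible readings.

*Bounds depending on $\omega$ but not on $b$.* The optimal such bounds are shift-invariant, so they are deterministic when $\mathbb P$ is ergodic. For general $\mathbb P$, uniqueness follows by conditioning on the invariant events $\{\sup_{b,s}V_b''(s)\le n\}$. This conditioning preserves (4) and makes $j_b$ integrable.

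*Bounds depending on $b$, subject only to the stated conditions on their means.* Under this reading the existence claim is false. Take $d=1$ and $V_b(s)=a_bs^2/2$, with $a_b$ i.i.d. uniform on $(0,1)$. For an interval $\Delta$ with $b\in E_\Delta$, the variance of $\eta_b$ under $\gamma_\Delta$ is
$$a_b^{-1}-a_b^{-2}\Big/\sum_{e\in E_\Delta}a_e^{-1}.$$
This increases to $a_b^{-1}$ as $\Delta\uparrow\mathbb Z$. Every state therefore has $\nu(\eta_b^2)\ge\mathbb E\,a_b^{-1}=\infty$.

Theorem 1 still applies to bond-dependent bounds, through the inequalities of Section 5:

* If $\mathbb P$ is ergodic and $\mathbb E\,C_{2,b}+\mathbb E\,C_{1,b}^{-1}<\infty$, there is exactly one regular state of each tilt.
* If $\mathbb E\,C_{2,b}^2<\infty$, the uniqueness assertion of Theorem 2 holds with no condition on $C_{1,b}>0$.
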